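\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\RCD}{\mathrm{RCD}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\aLS}{\alpha_{LS}}
\newcommand{\step}[1]{\smallskip\noindent\textbf{\textsc{Step #1:}}}

\begin{document}

\title{Sharp Stability of the Log-Sobolev Inequality on $\RCD(K,N)$ Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, up to universal constants, the modulus of stability of the sharp log-Sobolev inequality on $\RCD(K,N)$ spaces with $K>0$ and $N\in(2,\infty]$.
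For $N=\infty$, the deficit controls the squared $L^2$ distance to the extremal functions on every such space, which extends the Gaussian theorem of Dolbeault, Esteban, Figalli, Frank and Loss.
The constant depends only on the relative width $\eta$ of the gap in the spectrum above $K$, and its optimal order is $\eta/\log(e/\eta)$.
As an application, we find the optimal order of the gain over the Bakry--\'Emery constant in terms of the dimension and the first eigenvalue. It improves an estimate of Rothaus by a factor as large as the dimension.
\end{abstract}

\maketitle

\section{Introduction}

Let $(X,d,m)$ be an $\RCD(K,N)$ probability space with $K>0$, and set $\lambda_{K,N}:=KN/(N-1)$ and $\lambda_{K,\infty}:=K$.
The subject of this paper is the deficit
\begin{equation}\label{eq:deficit}
\delta(f):=\frac{2}{\lambda_{K,N}}\int_X|\nabla f|^2dm-\int_X f^2\log f^2\,dm
\end{equation}
on the set $\F:=\{f\in W^{1,2}: f\geq0,\ \|f\|_2=1\}$.
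The sharp log-Sobolev inequality says that $\delta\geq0$.
We ask how close $f$ must be to an extremal function when $\delta(f)$ is small, and what such an $f$ reveals about $X$.

The equality cases are understood.
Drapeau and Yin \cite{DY} extended the theory of extremal functions of Rothaus \cite{Ro81} and Wang \cite{Wa} to compact $\RCD^*(K,N)$ spaces, and showed that for $2<N<\infty$ only the constant function has zero deficit.
For $N=\infty$, a non-constant extremal function forces a Gaussian line to split off. This was proved by Ohta and Takatsu \cite{OT} for weighted manifolds and by Han \cite{Han} for $\RCD$ spaces, where it rests on the splitting theorem of Gigli, Ketterer, Kuwada and Ohta \cite{GKKO}.
Ohta and Takatsu single out the quantitative theory as a main open problem \cite[Section 4, (A) and (D)]{OT}.

Sharp quantitative results are available on the model spaces.
For the Gaussian measure, Dolbeault, Esteban, Figalli, Frank and Loss \cite{DEFFL} proved that the deficit controls the squared $L^2$ distance to the extremal functions, with a dimension-free constant.
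On the sphere the stability is of fourth order, see \cite{DEKL,Fr,BDS}.
For uniformly log-concave measures on $\R^n$, Courtade and Fathi \cite{CF} treat log-Lipschitz functions. Krist\'aly and P\^irvuceanu \cite{KP} treat log-concave functions, with dimensional constants and exponent $1/19$, and Machado and Ramos \cite{MR} reach the exponent $1/2$ through the Pr\'ekopa--Leindler inequality.
On curved spaces, Nobili and Violo \cite{NV} prove almost rigidity for Sobolev inequalities and Fathi and Violo \cite{FV} study stability in distribution. Related estimates for sets and eigenfunctions are in \cite{MO,BF}.
We know of no earlier dimension-free bound for the distance to the extremal functions on a general space of positive curvature.

Write $\lambda_1$ for the first positive eigenvalue of $-\Delta$, and $\ell(\eta):=1+\max\{0,\log(1/\eta)\}$.
Our first main result is Theorem \ref{thm:main}. If $N\in(2,\infty]$ and $\lambda_1\geq(1+\eta)\lambda_{K,N}$ with $0<\eta\leq1$, then
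\begin{equation}\label{eq:intro1}
\delta(f)\geq c\left(\eta\min\Big\{r^2,\frac1{\ell(\eta)}\Big\}+\frac{r^4}{N}\right),\qquad r:=\|f-1\|_2,
\end{equation}
for all $f\in\F$, where $c>0$ is a universal constant.
For every $N$, every $\eta$ and every $r$ below a universal threshold, the right-hand side is attained up to a universal factor.
In particular the logarithm, which cannot be seen by linearizing at the constants, is necessary.

The second main result, Theorem \ref{thm:infty}, allows non-constant extremal functions.
The spectrum of an $\RCD(K,\infty)$ space is discrete, so it always avoids an interval $(K,(1+\eta)K)$ with $0<\eta\leq1$.
If $\M$ is the set of extremal functions in $\F$, we prove that
\begin{equation}\label{eq:intro2}
\delta(f)\geq c\,\frac{\eta}{\ell(\eta)}\,\dist_{L^2}(f,\M)^2 .
\end{equation}
Thus the theorem of \cite{DEFFL} holds on every $\RCD(K,\infty)$ space with $K>0$, and the space enters only through $\eta$.

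As an application, we return to the purpose for which extremal functions were studied in \cite{Ro81,CY,Wa}, namely lower bounds for the log-Sobolev constant $\aLS$.
For closed $N$-manifolds with $\lambda_1\geq(1+\eta)\lambda_{K,N}$, Rothaus \cite{Ro86} showed that $\aLS/\lambda_{K,N}-1\geq 4N\eta/(N+1)^2$.
Theorem \ref{thm:constant} gives, on $\RCD(K,N)$ spaces and for $0<\eta\leq N$,
\begin{equation}\label{eq:intro3}
\frac{\aLS}{\lambda_{K,N}}-1\geq c\min\left\{\eta,\sqrt{\frac{\eta}{N\ell(\eta)}}\right\},
\end{equation}
and shows that this is optimal in the whole range.
The gain over Rothaus' bound is of order $N$ for small $\eta$ and of order $\sqrt N$ for $\eta=1$.
Inequality \eqref{eq:intro3} is the sharp quantitative answer to Problem (A) of \cite{OT}. For $N=\infty$, the setting of Problem (D), the answer we give is \eqref{eq:intro2} together with Corollary \ref{cor:gap}.

A Taylor expansion of $\delta$ at $1$ has an error of order $r^3$, and so only reaches $r\lesssim\eta$.
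To reach $r^2\approx1/\ell(\eta)$, we do not expand on $X$.
We rearrange $f$ onto the one-dimensional model, as in B\'erard and Meyer \cite{BM}, and show that the logarithm of the rearrangement is almost a first eigenfunction of the model, away from tails of mass $e^{-c/r^2}$.
The loss in the P\'olya--Szeg\H{o} inequality is additive over the levels of $f$. Hence a truncation of $\log f$ almost saturates the Poincar\'e inequality on $X$ itself, and the tails account for the logarithm in \eqref{eq:intro1}.
Two devices are borrowed from \cite{DEFFL}: using a flow to bring $f$ near an extremal function, and cutting a perturbation according to its height.
The Gaussian theorem itself is used only for \eqref{eq:intro2}.

Section \ref{sec:prelim} fixes the notation and collects known results.
Sections \ref{sec:main}, \ref{sec:infty} and \ref{sec:app} prove \eqref{eq:intro1}, \eqref{eq:intro2} and \eqref{eq:intro3}.
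Appendix \ref{app:PS} contains the rearrangement inequality, and Appendix \ref{app:sharp} the examples showing optimality.

\section{Preliminaries and notation}\label{sec:prelim}

The letters $c,C$ denote positive universal constants, which may change from line to line. They never depend on $K$, $N$ or $X$.
We write $a\asymp b$ for $cb\leq a\leq Cb$, and $1/N=0$ if $N=\infty$.

\subsection{RCD metric measure spaces}
Throughout, $(X,d,m)$ is an $\RCD(K,N)$ space with $K>0$ and $N\in(2,\infty]$, not reduced to a point, and $m$ is a probability measure with full support.
For definitions and calculus rules see \cite{AGS1,AGS2,EKS} or \cite[Section 2]{DY}. The conditions $\RCD$ and $\RCD^*$ agree here by \cite{CMi}.
Our statements are invariant under scaling of $d$. In all proofs, and in the rest of this section, we therefore assume
\[
\lambda_{K,N}=1,\qquad\text{that is,}\qquad K=1-1/N.
\]
Put $E(f):=\int|\nabla f|^2dm$ and $H(f):=\int f^2\log f^2\,dm$, so that $\delta=2E-H$.
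The log-Sobolev inequality \cite{BE,LV,CM2} reads
\begin{equation}\label{eq:LSI}
2E(f)-H(f)\geq-\|f\|_2^2\log\|f\|_2^2,\qquad f\in W^{1,2}.
\end{equation}
The log-Sobolev constant $\aLS$ is the largest $\alpha$ such that $\alpha H\leq2E$ on $\F$.
The spectrum of $-\Delta$ is discrete \cite{GMS}, and $1\leq\aLS\leq\lambda_1$.
The function $\Psi(t):=t^2\log t^2-t^2+1$ satisfies $\Psi(t)\geq(t-1)^2$ for $t\geq0$. For $f\in\F$ we thus have
\begin{equation}\label{eq:elem}
H(f)=\int\Psi(f)\,dm\geq\|f-1\|_2^2,\qquad \Var(f)\geq1-\int f\,dm=\tfrac12\|f-1\|_2^2 .
\end{equation}

Let $P_t$ be the heat semigroup, and set $f_t:=(P_tf^2)^{1/2}$ for $f\in\F$.
This is an $L^2$-continuous curve in $\F$ which converges to $1$. By \cite{AGS1,AGS2}, for $0\leq s\leq t$,
\begin{equation}\label{eq:heat}
E(f_t)\leq e^{-2K(t-s)}E(f_s),\qquad H(f_s)-H(f_t)=4\int_s^tE(f_\tau)\,d\tau .
\end{equation}
Moreover $|\nabla P_tF|\leq e^{-Kt}P_t|\nabla F|$ for $F\in W^{1,2}$, see \cite{Sa}.

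Suppose now that $N<\infty$. Then $X$ is compact, and $P_t$ is bounded from $L^1$ to the bounded Lipschitz functions for $t>0$.
Let $\mathrm{Test}$ be the set of Lipschitz $F\in D(\Delta)$ with $\Delta F\in W^{1,2}\cap L^\infty$.
For such $F$ one has $|\nabla F|^2\in W^{1,2}\cap L^\infty$ \cite{Sa}, so $\mathrm{Test}$ is stable under composition with smooth functions.
After an integration by parts, the weak Bochner inequality \cite{EKS} says that for $\varphi,\chi\in\mathrm{Test}$ with $\chi\geq0$,
\begin{equation}\label{eq:Bochner}
\int\Big(\tfrac{N-1}{N}\chi(\Delta\varphi)^2+\Delta\varphi\,\langle\nabla\varphi,\nabla\chi\rangle+\tfrac12\Delta\chi\,|\nabla\varphi|^2\Big)dm\geq K\int\chi|\nabla\varphi|^2dm.
\end{equation}
We also use the following part of \cite[Theorem 3.1]{DY}.

\begin{lemma}\label{lem:DY}
Let $2<N<\infty$ and $\alpha>0$. The functional $E-\frac\alpha2H$ attains its infimum $\lambda$ over $\F$. Every minimizer $f$ is Lipschitz, bounded away from $0$, and solves $-\Delta f=\alpha f\log f+\lambda f$.
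\end{lemma}

\subsection{The model space and rearrangement}
Let $\Omega:=(-\sqrt N,\sqrt N)$ and $\kappa(z):=1-z^2/N$. Let $\sigma=p(z)dz$ be the probability measure on $\Omega$ with $p$ proportional to $\kappa^{N/2-1}$.
For $N=\infty$ we mean $\Omega=\R$, $\kappa=1$ and the standard Gaussian measure.
With the length element $dz/\sqrt\kappa$, the completion of $\Omega$ is an $\RCD(1-1/N,N)$ space, the \emph{model space}. Its energy is $E(g)=\int\Gamma(g)d\sigma$, where $\Gamma(g):=\kappa(g')^2$.
Its Laplacian $\kappa g''-zg'$ has the simple eigenvalues $-j(j+N-1)/N$, $j\geq0$, and the first two eigenfunctions are $1$ and $z$.
The function $\omega:=\kappa p$ satisfies $\omega'=-zp$, so
\begin{equation}\label{eq:ibp}
\int z\psi\,d\sigma=\int\kappa\psi'\,d\sigma .
\end{equation}
In particular $\int z^2d\sigma=E(z)=N/(N+1)\geq2/3$.
Also $p\leq p(0)=\omega(0)=\frac12\int|z|d\sigma\leq\frac12$, and a density bounded by $\frac12$ has $\int|z|d\sigma\geq\frac12$. Hence $\frac14\leq\omega(0)\leq\frac12$.

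For $b\in\R$ define
\[
Z(b):=\int e^{bz}d\sigma,\qquad g_b:=e^{bz/2}Z(b)^{-1/2},\qquad \sigma_b:=g_b^2\sigma .
\]
By \eqref{eq:ibp}, $(\log Z)'(b)=\int z\,d\sigma_b=b\int\kappa\,d\sigma_b$.
Therefore $1\leq Z(b)\leq e^{b^2/2}$ and $\sigma(|z|\geq t)\leq2e^{-t^2/2}$.
For $|b|\leq1$, the density and each moment of $\sigma_b$ are bounded independently of $N$, so $(\log Z)''(b)\asymp1$. Consequently, for $|b|\leq1$,
\begin{equation}\label{eq:model}
\|g_b-1\|_2\asymp|b|,\qquad \big\|(z-(\log Z)'(b))g_b-z\big\|_2\leq C|b|,\qquad \Big|\log Z(b)-\frac{b^2}2\Big|\leq\frac{Cb^2}N .
\end{equation}

For a function $f$ on $X$, let $f^*$ be the non-decreasing function on $(\Omega,\sigma)$ with the same distribution.
The next lemma is derived from the isoperimetric inequality in Appendix \ref{app:PS}.

\begin{lemma}\label{lem:PS}
If $f\in W^{1,2}$, then $f^*$ is locally absolutely continuous and $E(f^*)\leq E(f)$. If $\phi:\R\to\R$ is non-decreasing and $M$-Lipschitz, then
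\[
0\leq E(\phi(f))-E(\phi(f^*))\leq M^2\big(E(f)-E(f^*)\big).
\]
\end{lemma}

\section{Stability of the log-Sobolev inequality}\label{sec:main}

\begin{theorem}\label{thm:main}
There are universal constants $c,C,r_0>0$ such that the following holds for all $K>0$, $N\in(2,\infty]$ and $\eta\in(0,1]$.
\begin{enumerate}
\item[(i)] On every $\RCD(K,N)$ probability space with $\lambda_1\geq(1+\eta)\lambda_{K,N}$, every $f\in\F$ satisfies
\[
\delta(f)\geq c\left(\eta\min\Big\{r^2,\frac1{\ell(\eta)}\Big\}+\frac{r^4}N\right),\qquad r:=\|f-1\|_2 .
\]
\item[(ii)] For every $r\in(0,r_0]$ there are such a space and $f\in\F$ with $\|f-1\|_2=r$ for which the reverse inequality holds with $C$ in place of $c$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:gap}
Let $f\in\F$ be non-constant with $0<\delta(f)\leq1$. Then
\[
\min\Big\{1,\frac{\lambda_1}{\lambda_{K,N}}-1\Big\}\leq C\,\delta(f)\left(\frac1{\|f-1\|_2^2}+\log\frac e{\delta(f)}\right).
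\]
\end{corollary}

\begin{remark}
\upshape
Restricting to non-negative functions loses nothing. If $\|f\|_2=1$ and $s:=\|f_+\|_2^2$, then \eqref{eq:LSI} for $f_+$ and $f_-$ gives $\delta(f)\geq-s\log s-(1-s)\log(1-s)\geq\min\{s,1-s\}$. So $f$ is within $2\sqrt{\delta(f)}$ of $|f|$ or $-|f|$, while $\delta(|f|)=\delta(f)$.
\end{remark}

Part (ii) is proved in Appendix \ref{app:sharp}. For part (i) we need three lemmas.
The first two are the computation of Bakry and \'Emery \cite{BE} with its remainder term kept, as in \cite{DEKL} and \cite[Section 5]{DY}.
For a positive $F=e^u\in\mathrm{Test}$, write
\[
I:=\int|\nabla u|^2F\,dm,\quad A:=\int(\Delta u)^2F\,dm,\quad B:=\int\Delta u\,|\nabla u|^2F\,dm,\quad D:=\int|\nabla u|^4F\,dm .
\]

\begin{lemma}\label{lem:Bochner}
If $N<\infty$, then $A+\frac32B+\frac12D\geq I+\frac1{8N}D$.
\end{lemma}

\begin{proof}
Apply \eqref{eq:Bochner} to $\varphi=e^{au}$ and $\chi=e^{a'u}$, where $a=\frac3{2(N+2)}$ and $a'=\frac{N-1}{N+2}$. Since $2a+a'=1$, dividing by $a^2(N-1)/N$ gives
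\[
A+\Big(2a+\frac{3Na'}{2(N-1)}\Big)B+\Big(a^2+\frac N{N-1}\Big(aa'+\frac{a'^2}2\Big)\Big)D\geq I .
\]
The coefficient of $B$ is $\frac32$. That of $D$ is $\frac12-\frac{4N-1}{4(N+2)^2}\leq\frac12-\frac1{8N}$.
\end{proof}

\begin{lemma}\label{lem:flow}
For $f\in\F$ and $t\geq0$ we have $\delta(f_t)\leq\delta(f)$ and $\delta(f)\geq H(f)^2/(8N)$.
\end{lemma}

\begin{proof}
If $N=\infty$, then $e^{2t}E(f_t)$ is non-increasing by \eqref{eq:heat}. So $E(f)-E(f_t)\geq2\int_0^tE(f_\tau)d\tau=\frac12(H(f)-H(f_t))$, as claimed.

Let $N<\infty$, and suppose first that $f$ lies between two positive constants.
For $t>0$ the function $F=P_tf^2=e^u$ belongs to $\mathrm{Test}$ and is $C^1$ in $t$ with values in $W^{1,2}\cap L^\infty$.
We have $I=4E(f_t)$ and $\partial_tF=\Delta F=(\Delta u+|\nabla u|^2)F$. Hence
\[
\frac{dI}{dt}=2\int\langle\nabla u,\nabla\Delta F\rangle dm-\int|\nabla u|^2\Delta F\,dm=-2A-3B-D .
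\]
Moreover $\frac d{dt}H(f_t)=-I$ and $D\geq I^2\geq2H(f_t)I$. Lemma \ref{lem:Bochner} now gives
\[
\frac d{dt}\delta(f_t)\leq-\frac D{8N}\leq\frac1{8N}\frac d{dt}H(f_t)^2\leq0 .
\]
By \eqref{eq:heat}, $\limsup_{t\to0}\delta(f_t)\leq\delta(f)$. As $\delta\geq0$ and $H(f_t)\to0$ for $t\to\infty$, both claims follow.

For general $f$, let $f^n$ be $\min\{\max\{f,1/n\},n\}$ normalized in $L^2$. Then $E(f^n)\to E(f)$ and $H(f^n)\to H(f)$.
For $t>0$, $f^n_t\to f_t$ uniformly, so $\delta(f_t)\leq\liminf\delta(f^n_t)$ by lower semicontinuity of $E$.
\end{proof}

The third lemma takes place on the model space. Its last error term is $0$ when $b=0$.

\begin{lemma}\label{lem:1D}
There are universal $r_1,c_1>0$ with the following property.
Let $g\in\F$ be a non-decreasing function on the model space with $r:=\|g-1\|_2\leq r_1$.
Then there are $b\in\R$ with $|b|\leq Cr$ and a non-decreasing $3$-Lipschitz function $\phi$ such that
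\[
\|g-g_b\|_2^2\leq C\delta(g)\qquad\text{and}\qquad E(\phi(g)-bz)\leq C\delta(g)+2b^2e^{-c_1/b^2}.
\]
\end{lemma}

\begin{proof}
We decrease $r_1$ finitely many times in the course of the proof.

\step{1} We choose $b$ and change the reference measure.
Let $b$ minimize $\|g-g_b\|_2$ over $[-1,1]$, and put $s:=\|g-g_b\|_2\leq r$.
Then $\|g_b-1\|_2\leq2r$, so $|b|\leq Cr<1$ by \eqref{eq:model}.
The first-order condition and $\|g\|_2=\|g_b\|_2=1$ give
\[
\int(g-g_b)\big(z-(\log Z)'(b)\big)g_b\,d\sigma=0,\qquad\int(g-g_b)g_b\,d\sigma=-\frac{s^2}2 .
\]
Let $\Pi$ be the orthogonal projection of $L^2(\sigma)$ onto the span of $1$ and $z$. With \eqref{eq:model}, these identities yield
\begin{equation}\label{eq:proj}
\|\Pi(g-g_b)\|_2\leq Crs .
\end{equation}
By \eqref{eq:ibp}, every $\psi$ with $g_b\psi\in W^{1,2}$ satisfies
\begin{equation}\label{eq:ground1}
E(g_b\psi)=\int\Big(\Gamma(\psi)+\Big(\frac b2z-\frac{b^2}4\kappa\Big)\psi^2\Big)d\sigma_b .
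\end{equation}
With $V:=\log Z(b)-b^2\kappa/2$, it follows that
\begin{equation}\label{eq:ground2}
2E(g_b\psi)-H(g_b\psi)=\int\big(2\Gamma(\psi)+V\psi^2-\psi^2\log\psi^2\big)d\sigma_b .
\end{equation}
Write $\|\cdot\|$ for the norm of $L^2(\sigma_b)$. Taking $\psi=1$ shows that $\int Vd\sigma_b\geq0$, and \eqref{eq:model} gives $\|V\|\leq Cb^2/N$.

\step{2} We cut the perturbation according to its height.
Since $\Psi(1+t)=2t^2+O(t^3)$, we can fix $\theta\in(0,\frac12]$ with $\Psi(1+t)\leq\frac94t^2$ for $|t|\leq\theta$.
Set
\[
h:=g/g_b=1+\xi+k,\qquad \xi:=\min\{\max\{h-1,-\theta\},\theta\}.
\]
Then $\|h-1\|=s$, $|\xi|+|k|=|h-1|$, and $\Gamma(h)=\Gamma(\xi)+\Gamma(k)$ almost everywhere.
There is a universal $M$ such that, pointwise,
\begin{equation}\label{eq:pointwise}
\Psi(h)\leq\tfrac52\xi^2+k^2\log k^2+Mk^2 .
\end{equation}
This is clear where $k=0$. Elsewhere $\xi=\pm\theta$, and $\Psi(h)-\frac52\theta^2-k^2\log k^2$ is a continuous function of $k$ on either side of $0$. It is negative near $k=0$ and is $o(k^2)$ as $k\to\infty$, which proves \eqref{eq:pointwise}.

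Next, $|h^2-k^2-1|\leq3|h-1|$, so $\int V(h^2-k^2)d\sigma_b\geq-Cb^2s/N$.
Apply \eqref{eq:ground2} to $\psi=h$, noting that $\int h^2\log h^2d\sigma_b=\int\Psi(h)d\sigma_b$. Use \eqref{eq:pointwise}, and then \eqref{eq:ground2} and \eqref{eq:LSI} for $\psi=k$. We obtain
\begin{equation}\label{eq:cut}
\delta(g)\geq2\int\Gamma(\xi)d\sigma_b-\frac52\|\xi\|^2+\|k\|^2\Big(\log\frac1{\|k\|^2}-M\Big)-\frac{Cb^2s}N .
\end{equation}

\step{3} We use the second eigenvalue of the model, which is at least $2$.
Let $\zeta:=g_b\xi=g-g_b-g_bk$. By \eqref{eq:ibp}, $|\int z\zeta^2d\sigma|\leq\|\xi\|^2+E(\zeta)$. Hence \eqref{eq:ground1} gives
\[
\int\Gamma(\xi)d\sigma_b\geq\Big(1-\frac{|b|}2\Big)E(\zeta)-\frac{|b|}2\|\xi\|^2\geq\Big(2-\frac32|b|\Big)\|\xi\|^2-2\|\Pi\zeta\|_2^2 .
\]
By \eqref{eq:proj}, $\|\Pi\zeta\|_2\leq\|k\|+Cr(\|\xi\|+\|k\|)$. For $r_1$ small we get
\[
\int\Gamma(\xi)d\sigma_b\geq\tfrac32\|\xi\|^2-6\|k\|^2 .
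\]
Since $\|k\|\leq r_1$, we may also assume $\log(1/\|k\|^2)\geq M+12$.
Insert the last display, multiplied by $\frac95$, into \eqref{eq:cut}, and use $s^2\leq2\|\xi\|^2+2\|k\|^2$:
\[
\delta(g)\geq\frac15\int\Gamma(\xi)d\sigma_b+\frac{s^2}{10}-\frac{Cb^2s}N .
\]
Lemma \ref{lem:flow} on the model space and \eqref{eq:elem} give $b^4/N\leq Cr^4/N\leq C\delta(g)$. Young's inequality then yields
\begin{equation}\label{eq:local}
\int\Gamma(\xi)d\sigma_b+s^2\leq C\delta(g),
\end{equation}
which contains the first claim.

\step{4} We construct $\phi$.
Put $\tau:=\theta/2$ and $z_0:=\tau/(4|b|)\in(0,\infty]$. For $r_1$ small, $|\log g_b^2|\leq\tau/2$ on $\{|z|<z_0\}$.
Because $g$ is monotone and continuous, the set
\[
G:=\{z\in\Omega:|z|<z_0,\ |\log g^2|<\tau\}
\]
is an open interval. On $\{|z|<z_0\}\setminus G$ we have $|g-g_b|\geq c$. With $c_1:=\tau^2/32$, this gives
\[
\sigma(\Omega\setminus G)\leq2e^{-c_1/b^2}+Cs^2<1 .
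\]
Define $\phi(t):=2\log\min\{\max\{t,\inf_Gg\},\sup_Gg\}$. Its slope is at most $2e^{\tau/2}\leq3$.
The function $\phi(g)$ equals $\log g^2$ on $G$ and is constant on either side of $G$.
On $G$ we have $|\log h|<3\theta/8$, so $|h-1|<\theta$ and $(\phi(g)-bz)'=2\xi'/h$. Also $g_b^2\geq c$ there. Therefore
\[
E(\phi(g)-bz)\leq C\int\Gamma(\xi)d\sigma_b+b^2\sigma(\Omega\setminus G),
\]
and \eqref{eq:local} gives the second claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} (i)]
Lemma \ref{lem:flow} and \eqref{eq:elem} give $\delta(f)\geq r^4/(8N)$. It remains to bound the first term. Write $\ell=\ell(\eta)$, and let $c_0\leq r_1^2$ be a small universal constant, to be fixed in Step 3.

\step{1} It suffices to show that $\eta r^2\leq C\delta(f)$ when $r^2\leq c_0/\ell$.
Indeed, if $r^2>c_0/\ell$, then by continuity $\|f_t-1\|_2^2=c_0/\ell$ for some $t>0$, and $\delta(f)\geq\delta(f_t)$.

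\step{2} We build a test function for the Poincar\'e inequality on $X$.
Let $r^2\leq c_0/\ell$ and $g:=f^*$. Then $\|g-1\|_2=r$ and
\[
\delta(f)=\delta(g)+2\big(E(f)-E(g)\big),
\]
where both terms are non-negative.
Take $b$ and $\phi$ from Lemma \ref{lem:1D}, and put
\[
W:=\phi(f),\qquad w:=\phi(g),\qquad\mathcal E:=E(w-bz).
\]
Lemma \ref{lem:PS} gives $0\leq E(W)-E(w)\leq\frac92\delta(f)$.
On the model space, the quadratic form $E-\Var$ is non-negative and vanishes at $z$. So it takes the same value at $w$ and at $w-bz$, and $E(w)-\Var(w)\leq\mathcal E$.
Finally $\Var(W)=\Var(w)$. Since $\lambda_1\geq1+\eta$, we conclude that
\begin{equation}\label{eq:transfer}
\frac\eta2E(W)\leq E(W)-\Var(W)\leq\frac92\delta(f)+\mathcal E .
\end{equation}

\step{3} We absorb the tails.
We have $\frac23b^2\leq E(bz)\leq2E(W)+2\mathcal E$. By \eqref{eq:transfer} and Lemma \ref{lem:1D},
\[
\eta b^2\leq27\delta(f)+9\mathcal E\leq C\delta(f)+18b^2e^{-c_1/b^2}.
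\]
As $b^2\leq Cc_0/\ell$, we can fix $c_0$ so that $e^{-c_1/b^2}\leq e^{-4\ell}\leq\eta/54$. Then $\eta b^2\leq C\delta(f)$.
Since $r\leq\|g-g_b\|_2+\|g_b-1\|_2\leq C\sqrt{\delta(f)}+C|b|$, we get $\eta r^2\leq C\delta(f)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:gap}]
Let $\eta$ be the left-hand side. We may assume $\eta>\delta(f)$, and then $\ell(\eta)\leq\log(e/\delta(f))$.
Theorem \ref{thm:main} gives $\eta\leq C\delta(f)\max\{\|f-1\|_2^{-2},\ell(\eta)\}$.
\end{proof}

\section{Distance to the extremal functions on $\RCD(K,\infty)$ spaces}\label{sec:infty}

In this section $N=\infty$. Define
\[
\M:=\big\{e^{v}/\|e^{v}\|_2:\ v\in D(\Delta),\ -\Delta v=Kv\big\},
\]
so that $\M=\{1\}$ if $\lambda_1>K$.

\begin{theorem}\label{thm:infty}
There is a universal $c>0$ with the following property.
Let $(X,d,m)$ be an $\RCD(K,\infty)$ probability space with $K>0$, and let $\eta\in(0,1]$ be such that $-\Delta$ has no eigenvalue in $(K,(1+\eta)K)$. Such an $\eta$ always exists.
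Then $\M$ is the set of zeros of $\delta$ in $\F$, and every $f\in\F$ satisfies
\[
\delta(f)\geq c\,\eta\min\Big\{\dist_{L^2}(f,\M)^2,\frac1{\ell(\eta)}\Big\}\geq\frac c2\,\frac\eta{\ell(\eta)}\dist_{L^2}(f,\M)^2 .
\]
\end{theorem}

By Theorem \ref{thm:main} (ii) with $N=\infty$, neither the exponent $2$ nor the order $\eta/\ell(\eta)$ can be improved.
The proof uses two published results, stated here for $K=1$. We write $\gamma_k$ for the standard Gaussian measure on $\R^k$ and $G_b(x):=e^{b\cdot x/2-|b|^2/4}$.
\begin{itemize}
\item By \cite[Theorem 1.1]{GKKO}, if $1$ is an eigenvalue of multiplicity $k\geq1$, then $X$ is isomorphic to the product of $(\R^k,|\cdot|,\gamma_k)$ with an $\RCD(1,\infty)$ probability space $Y$, possibly a point.
\item By \cite[Corollary 1.2]{DEFFL}, $\inf_b\|g-G_b\|_2^2\leq C\delta(g)$ for every $g\in\F$ on $(\R^k,\gamma_k)$, with $C$ independent of $k$. The infimum in \cite{DEFFL} is also over scalar multiples of $G_b$, which for $g\in\F$ changes it by at most a factor $2$.
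\end{itemize}

\begin{proof}
If $\lambda_1>1$, the inequality is Theorem \ref{thm:main} (i).
Otherwise write $X=\R^k\times Y$ as above.
The coordinates of $\R^k$ span the eigenspace for the eigenvalue $1$, so $\M=\{G_b:b\in\R^k\}$. This set is closed in $L^2$, and $\delta$ vanishes on it.
If $Y$ is a point, we are done by \cite{DEFFL}.
If not, the eigenfunctions of $Y$ are eigenfunctions of $X$ orthogonal to the coordinates, so $\lambda_1(Y)\geq1+\eta$.

\step{1} The deficit controls the two marginals and their correlation.
By the tensorization of the Cheeger energy \cite{AGS2,AGS3}, $E(f)=E_x+E_y$, where $E_x$ and $E_y$ are the integrated energies of the sections of $f$ along $\R^k$ and $Y$.
Put
\[
f^{(1)}(x):=\|f(x,\cdot)\|_{L^2(Y)},\qquad f^{(2)}(y):=\|f(\cdot,y)\|_{L^2(\gamma_k)} .
\]
The Fisher information $F\mapsto4E(\sqrt F)$ is convex and lower semicontinuous \cite{AGS1}. Hence $E(f^{(1)})\leq E_x$ and $E(f^{(2)})\leq E_y$.
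Applying \eqref{eq:LSI} to the sections gives
\[
2E_x\geq H(f)-H(f^{(2)}),\qquad 2E_y\geq H(f)-H(f^{(1)}).
\]
Using one of these two inequalities at a time, we find $\delta(f)\geq\delta(f^{(1)})$ and $\delta(f)\geq\delta(f^{(2)})$.
Using both, and $\Psi(t)\geq(t-1)^2$, we find
\[
\delta(f)\geq H(f)-H(f^{(1)})-H(f^{(2)})=\int f^2\log\frac{f^2}{(f^{(1)}f^{(2)})^2}\,dm\geq\|f-f^{(1)}f^{(2)}\|_2^2 .
\]

\step{2} We conclude. By Step 1 and \cite{DEFFL},
\[
\dist_{L^2}(f,\M)\leq\|f-f^{(1)}f^{(2)}\|_2+\|f^{(2)}-1\|_2+\inf_b\|f^{(1)}-G_b\|_2\leq C\sqrt{\delta(f)}+\|f^{(2)}-1\|_2 .
\]
Theorem \ref{thm:main} (i) on $Y$ gives $\eta\min\{\|f^{(2)}-1\|_2^2,1/\ell(\eta)\}\leq C\delta(f)$. The first inequality of the theorem follows.
The second holds because $\dist_{L^2}(f,\M)^2\leq2$ and $\ell(\eta)\geq1$.
\end{proof}

\section{Application to the log-Sobolev constant}\label{sec:app}

\begin{theorem}\label{thm:constant}
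There are universal constants $c,C>0$ such that the following holds for all $K>0$, $N\in(2,\infty)$ and $\eta\in(0,N]$.
\begin{enumerate}
\item[(i)] Every $\RCD(K,N)$ probability space with $\lambda_1\geq(1+\eta)\lambda_{K,N}$ satisfies
\[
\frac{\aLS}{\lambda_{K,N}}-1\geq c\min\left\{\eta,\sqrt{\frac\eta{N\ell(\eta)}}\right\}.
\]
\item[(ii)] There is such a space for which the reverse inequality holds with $C$ in place of $c$.
\end{enumerate}
\end{theorem}

\begin{remark}
\upshape
For the round $\mathbb{RP}^n$, $n\geq3$, we have $\lambda_{K,n}=n$ and $\lambda_1=2(n+1)$. The theorem gives $\aLS\geq n+c\sqrt n$, whereas \cite{Ro86} gives $n+O(1)$.

There is no analogue for $N=\infty$. The Gaussian half-line has $\aLS=K$ and $\lambda_1=2K$, see Appendix \ref{app:sharp}. This is why Corollary \ref{cor:gap} involves the deficit and not the ratio $H/E$.
\end{remark}

Part (ii) is proved in Appendix \ref{app:sharp}.
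To deduce part (i) from Theorem \ref{thm:main}, we must exclude functions whose energy is carried by a thin spike. The extremal functions of Lemma \ref{lem:DY} have no such spikes, as measured by
\[
J(f):=\int\frac{|\nabla f|^4}{f^2}\,dm\geq E(f)^2 .
\]

\begin{lemma}\label{lem:spike}
If $f\in\F$ is positive and non-constant, and $\delta(f)\leq E(f)$, then
\[
E(f)\leq C\Big(1+\frac{J(f)}{E(f)}\Big)\|f-1\|_2^2 .
\]
\end{lemma}

\begin{proof}
Let $r:=\|f-1\|_2$ and $k:=(f-2)_+$. Pointwise, $\Psi(f)\leq k^2\log k^2+C(f-1)^2$.
Since $\|k\|_2\leq1$, \eqref{eq:LSI} gives $2E(k)\geq H(k)$. Hence
\[
2\int_{\{f\leq2\}}|\nabla f|^2dm=\delta(f)+H(f)-2E(k)\leq E(f)+Cr^2 .
\]
By Cauchy--Schwarz, $\int_{\{f>2\}}|\nabla f|^2dm\leq2r\sqrt{J(f)}$.
Thus $E(f)\leq Cr^2+4r\sqrt{J(f)}$, and Young's inequality finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:constant} (i)]
The minimum in the statement is at most $1$, so we may assume $\aLS<4/3$.
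It suffices to prove the lower bound for each $\varepsilon\leq1/3$ with $\alpha:=1+\varepsilon>\aLS$.

\step{1} We estimate an extremal function.
Let $f$ be given by Lemma \ref{lem:DY} for this $\alpha$. The infimum $\lambda$ is negative. So $f$ is non-constant, $E(f)\leq H(f)$, and
\begin{equation}\label{eq:ext1}
\delta(f)\leq\varepsilon H(f)\leq2\varepsilon E(f).
\end{equation}
The function $F=f^2=e^u$ is in $\mathrm{Test}$, and $\Delta u+\frac12|\nabla u|^2+\alpha u+2\lambda=0$.
Multiplying by $\Delta F=(\Delta u+|\nabla u|^2)F$ and integrating gives $A+\frac32B+\frac12D=\alpha I$.
By Lemma \ref{lem:Bochner}, $D\leq8N\varepsilon I$. Since $D=16J(f)$ and $I=4E(f)$, this means
\begin{equation}\label{eq:ext2}
J(f)\leq2N\varepsilon E(f),\qquad\text{and hence}\qquad E(f)\leq2N\varepsilon .
\end{equation}

\step{2} Suppose $\eta\leq1$, and let $r:=\|f-1\|_2>0$.
Lemma \ref{lem:spike} and \eqref{eq:ext2} give $E(f)\leq C(1+N\varepsilon)r^2$. By Theorem \ref{thm:main} (i), \eqref{eq:ext1} and \eqref{eq:ext2},
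\[
\eta\min\Big\{r^2,\frac1{\ell(\eta)}\Big\}\leq C\varepsilon\min\big\{(1+N\varepsilon)r^2,\,N\varepsilon\big\}.
\]
Whichever term realizes the minimum on the left, $\eta\leq C(\varepsilon+N\ell(\eta)\varepsilon^2)$. This is the claim.

\step{3} Suppose $\eta>1$.
Step 2 with $\eta=1$ gives $N\varepsilon^2\geq c$, and in particular $\varepsilon^{-2/N}\leq C$.
Let $t\geq0$ be defined by $e^{-2t}=3\varepsilon$.
By Lemma \ref{lem:flow}, $\frac d{ds}H(f_s)=-2H(f_s)-2\delta(f_s)\geq-2H(f_s)-2\delta(f)$. Therefore
\[
2E(f_t)\geq H(f_t)\geq e^{-2t}H(f)-\delta(f)\geq2\varepsilon H(f),
\]
so that $E(f_t)\geq\varepsilon H(f)\geq\delta(f_t)$.
We have $16J(f)=\int|\nabla F|^4F^{-3}dm$, and $(x,y)\mapsto x^4y^{-3}$ is convex. The gradient estimate for $P_t$ and Jensen's inequality thus give
\[
J(f_t)\leq e^{-4Kt}J(f)=(3\varepsilon)^{2-2/N}J(f)\leq CN\varepsilon^3H(f).
\]
By Lemma \ref{lem:spike}, $E(f_t)\leq CN\varepsilon^2\|f_t-1\|_2^2$.
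On the other hand, $E(f_t)\geq\frac12\lambda_1\|f_t-1\|_2^2$ by \eqref{eq:elem}.
Hence $\eta\leq\lambda_1\leq CN\varepsilon^2$.
\end{proof}

\appendix

\section{The P\'olya--Szeg\H{o} inequality}\label{app:PS}

The inequality $E(f^*)\leq E(f)$ is classical \cite{BM}; see \cite{NV} for metric measure spaces with $N<\infty$. We include a proof that covers all $N$ at once.
Define the continuous function $\mathcal I$ on $[0,1]$ by $\mathcal I(\sigma((z,\sqrt N)))=\sqrt{\kappa(z)}\,p(z)$ and $\mathcal I(0)=\mathcal I(1)=0$.
The outer Minkowski content of every Borel set $S\subseteq X$ satisfies $m^+(S)\geq\mathcal I(m(S))$. This is the L\'evy--Gromov inequality of \cite{CM1} for $N<\infty$, and the Bakry--Ledoux inequality of \cite{AM} for $N=\infty$.

\begin{proof}[Proof of Lemma \ref{lem:PS}]
For Lipschitz $f$, the co-area inequality \cite{BH} gives $\int\mathrm{lip}f\,dm\geq\int_\R\mathcal I(m(f>\tau))d\tau$.
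By density in energy and Fatou's lemma, this extends to $f\in W^{1,2}$ with $|\nabla f|$ on the left.
Let $g:=f^*$ and $y<z$ in $\Omega$. Apply the inequality to $f$ truncated at the levels $g(y)$ and $g(z)$.
For $g(y)<\tau<g(z)$, the set $\{g>\tau\}$ is an interval with left endpoint in $[y,z]$. Also $m(g(y)<f<g(z))\leq\sigma([y,z])$. By Cauchy--Schwarz,
\[
\big(g(z)-g(y)\big)^2\min_{[y,z]}\kappa p^2\leq\sigma([y,z])\int_{\{g(y)<f<g(z)\}}|\nabla f|^2dm .
\]
Sum this over finer and finer partitions of a compact subinterval of $\Omega$. The piecewise affine interpolants of $g$ have energy at most $(1+o(1))E(f)$ on that subinterval.
Hence $g$ is locally absolutely continuous and $E(g)\leq E(f)$.

Now let $\psi$ be a primitive of $(M^2-\phi'^2)^{1/2}$. Both $\phi$ and $\psi$ are non-decreasing, so $\phi(f)^*=\phi(g)$ and $\psi(f)^*=\psi(g)$.
The differences $E(\phi(f))-E(\phi(g))$ and $E(\psi(f))-E(\psi(g))$ are therefore non-negative. By the chain rule, their sum is $M^2(E(f)-E(g))$.
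\end{proof}

\section{Proof of optimality}\label{app:sharp}

For $q\in\Omega$, let $X_q$ be the part $\{z\geq q\}$ of the model space, with the normalized measure. It is convex, and hence an $\RCD(1-1/N,N)$ space.
For $a\geq0$, let $e_a\in\F$ be the multiple of $e^{az/2}$ on $X_q$, and let $\langle\cdot\rangle_a$ denote the mean with respect to $e_a^2m$. Put
\[
\beta(a):=\omega(q)\Big(\int_{X_q}e^{a(z-q)}d\sigma\Big)^{-1}.
\]

\begin{proof}[Proof of Theorem \ref{thm:main} (ii) and Theorem \ref{thm:constant} (ii)]
\step{1} We compute the deficit of $e_a$.
Integrating by parts with $\omega'=-zp$ gives
\[
\langle z\rangle_a=a\langle\kappa\rangle_a+\beta(a),\qquad\langle z^2\rangle_a=q\beta(a)+\langle\kappa(1+az)\rangle_a .
\]
Thus $\langle z^2\rangle_a\leq1+(a+q_+)\langle|z|\rangle_a$, and so
\begin{equation}\label{eq:moment}
\langle z^2\rangle_a\leq2+(a+q_+)^2 .
\end{equation}
We have $2E(e_a)=\frac{a^2}2\langle\kappa\rangle_a$ and $H(e_a)=\int_0^a(\langle z\rangle_a-\langle z\rangle_s)ds$. Therefore $\delta(e_a)=T_1+T_2$, where
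\[
T_1:=\frac1N\int_0^as\big(\langle z^2\rangle_a-\langle z^2\rangle_s\big)ds,\qquad T_2:=\int_0^a\big(\beta(s)-\beta(a)\big)ds .
\]
By the definition of $\aLS$,
\begin{equation}\label{eq:test}
1-\frac1{\aLS}\leq\frac{\delta(e_a)}{2E(e_a)}=\frac{2\delta(e_a)}{a^2\langle\kappa\rangle_a}.
\end{equation}

\step{2} We bound $\lambda_1(X_q)$ from below.
The derivative $v$ of a first eigenfunction satisfies $v(q)=0$ and $(\kappa\omega v')'=-(\lambda_1-1)\omega v$.
The eigenfunction is the solution that is smooth at $\sqrt N$, or of polynomial growth if $N=\infty$. So $\int\kappa\omega v'^2dz=(\lambda_1-1)\int\omega v^2dz$, and Muckenhoupt's inequality \cite{Mu} gives
\[
\lambda_1-1\geq\frac1{4B_q},\qquad B_q:=\sup_{y>q}\int_y^{\sqrt N}\omega\,dz\int_q^y\frac{dz}{\kappa\omega}.
\]
From $\omega'=-zp$ and $(1/\omega)'=z/(\kappa\omega)$ we get, for $0<x<y$,
\[
\int_y^{\sqrt N}\omega\,dz\leq\frac{\omega(y)}y,\qquad\int_x^y\frac{dz}{\kappa\omega}\leq\frac1{x\,\omega(y)} .
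\]
Hence $B_q\leq q^{-2}$ for $q>0$.
Since $\kappa\omega$ decreases on $[0,\sqrt N)$, the choice $x=y/2$ also gives $\int_0^y\frac{dz}{\kappa\omega}\leq C/((1+y)\omega(y))$.
We have $\omega(z)\leq e^{-z^2/2}$, and $\omega(z)\geq\frac14e^{-z^2}$ for $z^2\leq N/2$. Altogether, for $q>0$ and $0\leq R<\sqrt N$,
\begin{equation}\label{eq:gaps}
\lambda_1(X_q)\geq1+\frac{q^2}4,\qquad\lambda_1(X_{-R})\geq1+c_2(1+R)\omega(R),
\end{equation}
with $c_2>0$ universal. By even reflection, $\lambda_1(X_0)=2(N+1)/N$.

\step{3} We treat $\eta\leq1$.
If $\eta\leq c_2\omega(0)$, choose $R$ with $c_2(1+R)\omega(R)=\eta$. Otherwise take $R=0$. Let $q=-R$.
In both cases $\lambda_1\geq1+\eta$ and $(1+R)\omega(R)\asymp\eta$.

Jensen's inequality on $\{z\geq0\}$ gives $\beta(s)\leq2\omega(R)e^{-s(R+1/2)}$, so $T_2\leq C\eta(1+R)^{-2}$.
For $a\leq1$ we also have $T_2=\int_0^as\beta(s)\langle z+R\rangle_s\,ds\leq C\eta a^2$.

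For $a\geq1$, \eqref{eq:moment} gives $T_1\leq Ca^4/N$.
For $s\leq1$, the second derivative of $s\mapsto\langle z^2\rangle_s$ is bounded by $C$. Its first derivative at $0$ is at most
\[
\langle z^3\rangle_0\leq2\int_R^{\sqrt N}z^3d\sigma\leq2(R^2+2)\omega(R).
\]
So for $a\leq1$, using $(1+R)^5\omega(R)\leq C$,
\[
T_1\leq\frac CN\big(a^4+a^3(1+R)^2\omega(R)\big)\leq\frac{Ca^4}N+Ca^2(1+R)^4\omega(R)^2\leq\frac{Ca^4}N+\frac{C\eta a^2}{(1+R)^2}.
\]
We have shown that $\delta(e_a)\leq C(\eta\min\{a^2,(1+R)^{-2}\}+a^4/N)$ for all $a>0$.

If $R^2\leq N/2$, then $\ell(\eta)\leq C(1+R)^2$.
If $R^2>N/2$, then $\eta\leq C\sqrt N2^{-N/2}$, so $\eta\ell(\eta)\leq C/N$, and $\eta a^2\leq Ca^4/N$ whenever $a^2\geq1/\ell(\eta)$.
In either case
\begin{equation}\label{eq:upper}
\delta(e_a)\leq C\left(\eta\min\Big\{a^2,\frac1{\ell(\eta)}\Big\}+\frac{a^4}N\right),\qquad a>0 .
\end{equation}
For $s\leq1$ the variance of $z$ under $\langle\cdot\rangle_s$ is of order $1$. Hence $\|e_a-1\|_2\asymp a$ for $a\leq1$, and \eqref{eq:upper} proves Theorem \ref{thm:main} (ii).

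The same variance bound gives $\aLS\leq\lambda_1\leq C$.
Letting $a\to0$ in \eqref{eq:test} yields $\aLS-1\leq C\eta$. This suffices for $N\leq16$, because $\eta\ell(\eta)\leq1$.
For $16<N<\infty$, take $a^4=N\eta/\ell(\eta)\leq N$. Then $\langle\kappa\rangle_a\geq\frac12$ by \eqref{eq:moment}, and \eqref{eq:test} gives $\aLS-1\leq C\sqrt{\eta/(N\ell(\eta))}$.
This proves Theorem \ref{thm:constant} (ii) for $\eta\leq1$.
For $N=\infty$ and $R=0$, letting $a\to\infty$ gives $\aLS=1$, while $\lambda_1=2$.

\step{4} We treat $1\leq\eta\leq N<\infty$.
Suppose first that $\eta\leq c_3N$, with $c_3>0$ small and universal. Take $q=2\sqrt\eta$ and $a^2=q\sqrt N$.
Then $\lambda_1\geq1+\eta$ by \eqref{eq:gaps}. By \eqref{eq:moment}, $\langle z^2\rangle_a\leq6a^2\leq N/2$. So $\langle\kappa\rangle_a\geq\frac12$ and $T_1\leq3q^2$.

Next, $\beta(0)=\langle z\rangle_0\leq2q$. The density of $m$ is at most $\beta(0)/\kappa(q)\leq4q$, so $\langle z-q\rangle_0\geq1/(8q)$.
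Jensen's inequality gives $\beta(s)\leq2qe^{-s/(8q)}$, and hence $T_2\leq16q^2$.
By \eqref{eq:test}, $1-1/\aLS\leq152\sqrt{\eta/N}$. For $c_3$ small this is at most $\frac12$, and so $\aLS-1\leq C\sqrt{\eta/N}$.

It remains to consider $\max\{1,c_3N\}\leq\eta\leq N$, where we need a space with $\lambda_1\geq1+N$ and $\aLS\leq C$.
Shrinking the metric preserves the $\RCD(1-1/N,N)$ condition and multiplies $\lambda_1$ and $\aLS$ by the same factor.
If $c_3N\geq1$, shrink the example for $\eta=c_3N$ so that this factor is $1/c_3$.
If $c_3N<1$, shrink the model space so that $\lambda_1=1+N\leq C$.
\end{proof}

\end{document}
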